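\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\centerline{\bf The Number of Prime Alternating Knots Is Strictly Increasing}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Abstract}

Knots have been counted by crossing number since the time of P.~G.~Tait, but little has been proved about the resulting sequences. C.~Ernst and D.~W.~Sumners [8] showed that the number of prime knots grows exponentially, and D.~J.~A.~Welsh [21] placed the rate between $2.68$ and $13.5$. C.~Sundberg and M.~B.~Thistlethwaite [17] found the exact rate for prime alternating links, and H.~Chapman [5] showed that a rate exists for prime alternating knots. None of this compares one crossing number with the next. C.~Adams [1] lists as unsolved the problem of showing that there are more prime knots of $n+1$ crossings than of $n$ crossings.

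In this paper we solve that problem for alternating knots. If $a_n$ is the number of prime alternating knots of $n$ crossings, we prove that
\[
a_{n+1}>a_n\qquad\text{for every } n\ge4 .
\]
The range is exact, since $a_3=a_4=1$. We go on to prove that the ratio of successive terms converges:
\[
\lim_{n\to\infty}\frac{a_{n+1}}{a_n}=\mu,\qquad\text{where } 4.4<\mu<6.15 .
\]
In particular, for all large $n$ there are more than $4.4^n$ prime knots of $n$ crossings. The best earlier base known to us is Welsh's $2.68$. Adams's problem for all prime knots, alternating or not, is not settled here.

\section{Introduction}

Knots are taken up to homeomorphism of $S^3$, so a knot and its mirror image are counted once.

S.~Rankin, J.~Schermann and O.~Smith [15] generate the prime alternating knots of $n+1$ crossings from those of $n$ crossings by reversible replacements of small tangles. They control flypes by attaching to each group of crossings its orbit, or flype circuit, and showing that different orbits do not interfere. (Their operator $D$ is a twisted splice in the sense of Calvo [3].) They use these ideas to show that no knot is missed. We use them to decide when two replacements give different knots.

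The obvious plan is to lengthen the largest group with $D$. The difficulty is that a group of $k$ crossings turns a tangle over $k$ times when it is flyped across it. Adding or removing a crossing at two positions of an orbit may therefore give a pair of mutants, and the operation cannot be undone on the level of knots. We avoid this by arranging the orbits in a tree and working only at its ends. There we find rational tangles, which do not notice being turned over.

The ratio limit follows the line of Kesten [10] and Madras [11], who derived such limits for lattice models from pattern theorems. The existence of $\lim a_n^{1/n}$ and a pattern theorem for alternating knots are due to Chapman [5]. We prove the forms that we need, as Propositions \ref{limit} and \ref{pattern}. The convergence of $a_{n+1}/a_n$ would follow from the asymptotic formula conjectured by Schaeffer and Zinn-Justin [16], but we have found no earlier proof of it, nor of monotonicity.

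\section{The Tree of Orbits}

\begin{definition}
A \emph{configuration} is a connected 4-regular graph in $S^2$ that has at least three vertices, called crossings, and no cut of two edges. It is a \emph{knot configuration} if it is a single closed curve. A \emph{tangle} is the part of a configuration inside a circle that meets it in four points.

Suppose that a configuration is a closed chain formed by a crossing $e$ and tangles $T$ and $U$, each joined to the next by two edges. A \emph{flype} moves $e$ to the other side of $T$ and reflects $T$ in the axis of the chain. An \emph{equivalence} is a composition of flypes and homeomorphisms of $S^2$.
\end{definition}

Flyping $e$ across $U$ instead of $T$ gives the same result up to a reflection of $S^2$. We shall use this freedom without comment.

Reduced alternating diagrams have minimal crossing number (Kauffman, Murasugi and Thistlethwaite; see [14]). Such a diagram represents a prime knot exactly when it is a prime diagram [12], and any two diagrams of this kind for the same knot are related by flypes [13]. Thus \emph{$a_n$ is the number of equivalence classes of knot configurations with $n$ crossings}.

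The checkerboard graph of a configuration $C$ is 2-connected, and its edges are the crossings of $C$. By Tutte's theorem [19, 7], it is in a unique way a tree of 2-sums of polygons, bonds and simple 3-connected graphs, each having at least three edges, in which no two polygons and no two bonds are adjacent. Changing the checkerboard colouring only exchanges polygons with bonds. In terms of $C$ this reads as follows (compare [6, 17]).

Each edge of the tree is a circle that meets $C$ in four points. Each node has at least three \emph{members}, namely its own crossings and the tangles cut off by the incident tree edges. A 3-connected node is called a \emph{polyhedron}. A polygon or bond is called a \emph{ring}; its members form a closed chain, each joined to the next by two edges. The direction of this chain is the \emph{axis} of the ring, and adjacent rings have perpendicular axes where they meet.

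The crossings of a ring are a full group in the sense of [15], and its other members are the min-tangles of the orbit of that group. Accordingly, by a \emph{full group} we mean either the nonempty set of crossings of a ring, or a single crossing of a polyhedron.

In a flype, $e$, $T$ and $U$ join the same two vertices in one of the two checkerboard graphs. Hence $e$ is a crossing of a ring, and $T$ consists of consecutive members of that ring. The flype changes the position of $e$ in the ring and reflects the members that it passes. It changes neither the tree nor the node to which any crossing belongs.

\begin{definition}
A \emph{box} is either the tangle on one side of a tree edge, or a crossing of a polyhedron.
\end{definition}

The following is the form in which we use the non-interference of orbits.

\begin{lemma}\label{boxes}
Let disjoint boxes be given in $C$. Every flype of $C$ can be performed either inside one box, or in such a way that each box is carried along whole, possibly reflected, and none contains the crossing being flyped. Consequently, an equivalence from $C$ to $C'$ induces an equivalence between the configurations obtained by shrinking the boxes and their images to single crossings. Corresponding boxes differ by internal flypes and a homeomorphism of the disc.
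\end{lemma}

\begin{proof}
Suppose that the ring of the flype lies in a box. Everything outside that box lies in one member of the ring, hence in one of $T$ and $U$. We flype across the other. If the ring lies in no box, then each box is contained in one of its members, hence in $T$ or in $U$. Flypes of the first kind disappear when the boxes are shrunk, and those of the second kind remain flypes.
\end{proof}

The tree is a path of rings exactly when the knot is a two-bridge knot. Indeed, such a path describes a 4-plat, and conversely the standard alternating 4-plat has such a tree. We call all other knots and knot configurations \emph{general}. If $b_n$ is the number of two-bridge knots of $n$ crossings, then by [8], for $n\ge4$,
\begin{equation}\label{bridge}
b_n=\tfrac13\bigl(2^{n-3}+2^{\lfloor (n-3)/2\rfloor}+\epsilon_n\bigr),
\end{equation}
where $\epsilon_n=0,0,-1,1$ for $n\equiv0,1,2,3\pmod 4$, respectively.

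The next lemma depends on having a knot rather than a link.

\begin{lemma}\label{symmetry}
The self-equivalences of a general configuration with $n$ crossings induce at most $4n$ different permutations of its nodes and full groups.
\end{lemma}

\begin{proof}
Take as boxes the crossings of the polyhedra and the leaves of the tree that are rings. The curve passes through each box twice, which gives a cyclic sequence of at most $2n$ passages. A flype does not change the order in which the curve visits the crossings other than the one being flyped. By Lemma \ref{boxes}, it therefore preserves the cyclic sequence of passages.

A self-equivalence thus acts on this sequence by a rotation or a reflection, and there are at most $4n$ of these. If it fixes every box, then it fixes every leaf of the tree, since a leaf that is a polyhedron contains crossings. It then fixes every node and every full group.
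\end{proof}

\begin{definition}
Let $v_1$ be a leaf of the tree of a general configuration, and suppose that $v_1$ is a ring. Let $v_1,\dots,v_r$ be the longest path in which $v_2,\dots,v_r$ are rings of degree two. The box formed by these nodes is called a \emph{twig}. Its \emph{word} is $(k_1,\dots,k_r)$, where $k_i$ is the number of crossings of $v_i$. Its \emph{size} is $\sum k_i$, and its \emph{axis} is that of $v_r$.
\end{definition}

We have $k_1\ge2$ and $k_i\ge1$. Distinct twigs are disjoint, and the node to which a twig is attached is a polyhedron or has degree at least three. Equivalences carry twigs to twigs and preserve their words.

A twig is the rational tangle with Conway symbol $k_1k_2\dots k_r$. We shall use the standard fact that its word and its axis determine it up to internal flypes [6, 9]. In particular, a reflection or half turn of the disc that preserves the axis can be undone by internal flypes.

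\section{The Operators}

Each of our operators replaces one tangle by another. On the checkerboard graph this is a 2-sum of 2-connected graphs, so the result is again a configuration (see also [15, Proposition 1]). Only the number of components has to be watched.

\subsection{The $R$ operator}

Given a twig and a word $w$, the operator $R$ replaces the twig by the rational tangle that has word $w$ and the same axis. The rest of the tree is unchanged. The new tangle is therefore a twig, and the other twigs are unaffected.

\begin{proposition}\label{retype}
Suppose that an equivalence carries $C$ to $C'$, and that $R$ is applied, with the same words, to corresponding twigs of $C$ and $C'$. Then there is an equivalence between the results that induces the same correspondence of twigs.
\end{proposition}

\begin{proof}
Apply Lemma \ref{boxes} with the twigs as boxes. On the new configuration, perform the same homeomorphisms and those flypes that are not inside a twig. Each twig arrives in the required place, with the required word and axis. Internal flypes complete the equivalence.
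\end{proof}

\subsection{The $D$ operator}

There are two ways to replace a crossing by a twist of two crossings, and they connect the four ends as the two smoothings do. In a knot configuration, exactly one smoothing leaves a single curve. The corresponding replacement is the operator $D$ of [15].

If $D$ is applied to a crossing of a polyhedron, it attaches a twig with word $(2)$ to that polyhedron. Suppose instead that it is applied to a crossing in the leaf of a twig with word $w=(k_1,\dots,k_r)$. The axis of the twig is unchanged, and its word becomes
\[
w'=(k_1+1,k_2,\dots,k_r)\qquad\text{or}\qquad w'=(2,k_1-1,k_2,\dots,k_r),
\]
according as the new twist is parallel or perpendicular to the axis of the leaf. The first entry of $w'$ is at least 3 in one case and equals 2 in the other. Hence $w'$ determines $w$.

\subsection{Diagonal insertion}

Call a tangle \emph{diagonal} if it has no closed component and its two strands join opposite ends, as those of a single crossing do. Replacing a crossing of a knot configuration by a diagonal tangle gives a knot configuration.

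A rational tangle is diagonal when the numerator and denominator of its fraction are both odd. Thus the twigs with words $(3)$ and $(2,1,1)$, whose fractions are $3$ and $5/3$, are diagonal. We call twigs with these two words \emph{special}. Their sizes are 3 and 4, and $R$ may exchange them freely without creating a link.

\section{The Sequence Increases}

\begin{theorem}\label{increase}
For every $n\ge4$ we have $a_{n+1}>a_n$.
\end{theorem}

\begin{proof}
For each general knot $K$ of $n$ crossings, choose a configuration $C$. We apply $D$ to one crossing of $C$ to obtain a general knot $K'$ of $n+1$ crossings.

\noindent Case 1: $C$ has a twig. Choose a twig of greatest size, and apply $D$ to a crossing in its leaf. Then $K'$ has a unique twig of greatest size, and that size is at least 3.

\noindent Case 2: $C$ has no twig. Then the tree is a single polyhedron or all of its leaves are polyhedra, so some polyhedron contains a crossing. Apply $D$ to that crossing. Then $K'$ has exactly one twig, and its size is 2.

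We claim that $K'$ determines $K$. The greatest size of a twig of $K'$ tells us which case occurred. In Case 1, take any configuration of $K'$, read the word $w'$ of its largest twig, and use $R$ to replace it by $w$. By Proposition \ref{retype}, the result is equivalent to $C$. In Case 2, shrink the only twig to a crossing. By Lemma \ref{boxes}, the result is again equivalent to $C$.

Thus $K\mapsto K'$ is injective, and $a_{n+1}-b_{n+1}\ge a_n-b_n$. By (\ref{bridge}), we have $b_{n+1}-b_n\ge(2^{n-3}-1)/3>0$ for $n\ge4$. Adding the two inequalities gives the result.
\end{proof}

\section{The Rate of Growth}

\begin{proposition}\label{limit}
The limit $\mu=\lim a_n^{1/n}$ exists, and $\mu<6.15$.
\end{proposition}

\begin{proof}
Orient a knot configuration, and cut the two edges that enter some crossing. This produces a diagonal tangle, and the configuration is one of its two closures.

Do this to knots of $m$ and $m'$ crossings. Insert the two tangles at two crossings of the configuration of $8_{18}$, which is a polyhedron. The result is a knot of $n=m+m'+6$ crossings in which both tangles are boxes. By Lemma \ref{boxes}, the two original knots can be recovered from it by choosing two boxes, in at most $(2n)^2$ ways, and a closure for each. Hence
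\[
a_ma_{m'}\le16(m+m'+6)^2\,a_{m+m'+6}.
\]
The sequence $u_n=\log a_{n-6}$ therefore satisfies $u_{m+m'}\ge u_m+u_{m'}-O(\log(m+m'))$. By the theorem of de Bruijn and Erd\H{o}s [2] on nearly additive sequences, $u_n/n$ has a limit. Finally, $\mu$ is at most the growth rate of the prime alternating links, which is $(101+\sqrt{21001})/40<6.15$ by [17].
\end{proof}

For a lower bound we need many polyhedra that can be filled without producing closed components. We take them from closed braids. Counting braid words up to commutation is a familiar device [20].

Fix $m\ge6$. Consider words $w$ in $\sigma_2,\dots,\sigma_{m-2}$, up to the relations $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\ge2$. Call $w$ \emph{sparse} if between any two occurrences of a letter $\sigma_i$ there is a $\sigma_{i-1}$ or a $\sigma_{i+1}$. Put $F=\sigma_1\sigma_2\cdots\sigma_{m-1}$, and let $P(w)$ be the projection of the closure of the $m$-string braid $F^mw$.

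\begin{lemma}\label{braid}
If $w$ is sparse, then $P(w)$ is a polyhedron.
\end{lemma}

\begin{proof}
Since $w$ omits $\sigma_1$ and $\sigma_{m-1}$, the word $F^mw$ is sparse when read cyclically. The faces of $P(w)$ lie in columns $0,\dots,m$. Columns $0$ and $m$ are single faces. A face in any other column $i$ corresponds to the interval between two successive occurrences of $\sigma_i$. Two faces share an edge exactly when they lie in neighbouring columns and their intervals overlap.

We must show that the dual graph has no cycle of length 2, and that each of its cycles of length 4 surrounds a single crossing. Each interval contains at most one of the $m$ points at which a block $F$ begins. One of these points therefore lies in none of the intervals of a given cycle of length at most 4. We cut there and regard the intervals as lying on a line, with the whole line standing for columns $0$ and $m$.

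Two intervals overlap at most once, so there is no cycle of length 2. Two disjoint intervals cannot both overlap each of two other disjoint intervals. Hence a cycle of length 4 has one face in column $i-1$, one in column $i+1$, and two in column $i$. The stretch between the last two lies within the intervals of the first two, so it contains no $\sigma_{i\pm1}$. By sparseness it contains just one $\sigma_i$, and the cycle surrounds that crossing.
\end{proof}

\begin{theorem}\label{lower}
We have $\mu>4.4$.
\end{theorem}

\begin{proof}
Take the braid direction to be horizontal. Let $\mathcal R$ consist of the rational tangles with fractions
\[
\tfrac13,\ \tfrac23;\qquad \tfrac25,\ \tfrac35;\qquad
\tfrac15,\ \tfrac45,\ \tfrac27,\ \tfrac37,\ \tfrac47,\ \tfrac57 .
\]
The three sets have 3, 4 and 5 crossings, respectively, so $\mathcal R$ has generating function $A(z)=2z^3+2z^4+6z^5$. Each fraction is less than 1, so each tangle has a vertical axis. Each denominator is odd, so both strands run from the left side to the right side.

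A \emph{filling} is a nonempty horizontal sum consisting of some crossings followed by a sequence of members of $\mathcal R$. Both strands of a filling run from left to right, and there is no closed component. Internal flypes preserve the number of these crossings and the sequence of fractions, so distinct fillings remain distinct. The generating function $S(z)$ of the fillings satisfies
\[
1+S(z)=\frac1{(1-z)(1-A(z))}.
\]

Given a sparse word $w$, replace each of its crossings in $P(w)$ by a filling. Every permutation of the $m$ strings is represented by a subword of $F^m$. We may therefore replace some crossings of $F^m$ by horizontal twists of two crossings so that the total permutation is an $m$-cycle. We obtain a knot configuration, with only a bounded number of crossings outside the fillings.

By Lemma \ref{braid}, its tree has exactly one polyhedron, namely $P(w)$. Every flype can be performed inside one of the members of this polyhedron. So the knot determines $P(w)$ and its members, up to internal flypes and a homeomorphism of $S^2$. If the knot has $n$ crossings, there are at most $8n$ ways to specify a crossing, an edge at it and a side of that edge as the beginning of $F^m$. This choice determines $w$ and all its fillings.

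Let $\Phi(y)$ count the sparse words by length. We have shown that if the series $\Phi(S(z))$ diverges at some $z_0>0$, then $\mu\ge1/z_0$.

Every word arises from a unique sparse word by raising its letters to positive powers. Hence $\Phi(x/(1-x))$ counts all words. By the formula of Cartier and Foata [4], this series is $1/I(-x)$, where $I$ is the independence polynomial of a path with $m-3$ vertices. Its radius of convergence is
\[
x_m=\frac1{4\cos^2(\pi/(m-1))},
\]
which tends to $1/4$ as $m$ increases. Thus $\Phi(S(z))$ diverges for large $m$ provided that $S/(1+S)>1/4$, that is, provided that $(1-z)(1-A(z))<3/4$.

At $z=1/4.4$ we have $A(z)>0.0324$, and so $(1-z)(1-A(z))<0.748$. The required inequality persists for slightly smaller $z$, whence $\mu>4.4$.
\end{proof}

\section{The Ratio of Successive Terms}

For a general knot $K$, let $t(K)$ be the number of its special twigs. We first show that almost every knot has many of them.

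\begin{proposition}\label{pattern}
There are constants $\delta>0$ and $\nu<\mu$ such that, for large $n$, at most $\nu^n$ general knots of $n$ crossings have $t(K)\le\delta n$.
\end{proposition}

\begin{proof}
Consider first the knots with $g$ full groups. After flyping, the crossings of each full group are consecutive. The configuration then comes from a 4-regular plane graph with $g$ vertices by replacing each vertex with a twist. There are at most $12^g$ such graphs [18], $2^g$ choices of direction, and $\binom ng$ choices of lengths. We may therefore fix $\varepsilon>0$ so that, for large $n$, at most $2^n$ knots have $g\le\varepsilon n$.

Put $\delta=\varepsilon/(128\mu^8)$ and $j=\lceil\delta n\rceil$. Let $B_n$ be the number of general knots of $n$ crossings with $g>\varepsilon n$ and $t(K)\le\delta n$. Fix a configuration of each of them.

Let $Q$ be the sum of three twigs with word $(3)$, their axes being perpendicular to the axis of the sum. This is a diagonal tangle of nine crossings. Choose $j$ full groups of $K$, and replace one crossing of each by a copy of $Q$. When the crossing belongs to a ring, place the axis of $Q$ perpendicular to the axis of that ring. For large $n$, the full groups can be chosen in at least $(\varepsilon/2\delta)^j$ ways.

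The result is a knot $K'$ of $n+8j$ crossings in which every inserted copy of $Q$ is a box. An insertion adds three special twigs, and it shortens or destroys at most one old twig. Hence $t(K')\le t(K)+4j\le5j$. For large $n$, a box of the form $Q$ is determined by any one of its twigs. So $K'$ has at most $2^{5j}$ sets of such boxes.

Given $K'$ and the set of inserted boxes, Lemma \ref{boxes} recovers $K$, together with the chosen full groups up to a self-equivalence. By Lemma \ref{symmetry},
\[
B_n(\varepsilon/2\delta)^j\le4n\,2^{5j}a_{n+8j}.
\]
Proposition \ref{limit} and the choice of $\delta$ now give $B_n\le\mu^{n+o(n)}2^{-j}$. Since $\mu>2$, the result follows.
\end{proof}

\begin{definition}
The \emph{root} of a general knot is the knot obtained by using $R$ to change every twig with word $(2,1,1)$ into one with word $(3)$.
\end{definition}

The root is well defined by Proposition \ref{retype}, and it has the same number of special twigs as the knot itself.

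Let $\Sigma$ be a root with $m$ crossings and $t$ special twigs. Let $\Gamma_\Sigma$ be the group of permutations of these twigs that are induced by self-equivalences. By Lemma \ref{symmetry}, $|\Gamma_\Sigma|\le4m$. By Proposition \ref{retype}, the knots with root $\Sigma$ and $m+i$ crossings correspond bijectively to the orbits of $\Gamma_\Sigma$ on sets of $i$ special twigs.

We count these orbits by Burnside's lemma. A set fixed by $\gamma\in\Gamma_\Sigma$ consists of a union $Y$ of nontrivial cycles of $\gamma$, together with some of the $f=f(\gamma)$ fixed points of $\gamma$. Therefore
\begin{equation}\label{burnside}
a_k-b_k=\sum_{(\Sigma,\gamma,Y)}\frac1{|\Gamma_\Sigma|}\binom{f}{k-m-|Y|}.
\end{equation}
Every term is nonnegative, and the same triples serve for every $k$. This allows us to compare neighbouring values of $k$ term by term.

\begin{theorem}\label{ratio}
We have $\lim_{n\to\infty}a_{n+1}/a_n=\mu$.
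\end{theorem}

\begin{proof}
Put $z=1/\mu$, so that $a_nz^n=e^{o(n)}$. Call a part of the sum (\ref{burnside}) for $k=n$ \emph{negligible} if its product with $z^n$ is at most $e^{-cn}$, for some $c>0$ and all large $n$. A negligible part is $o(a_n)$. By (\ref{bridge}) and Theorem \ref{lower}, $b_n$ is also $o(a_n)$.

Only roots with $m\le n$ contribute to $a_n$, and a knot with such a root has at most $2n$ crossings. Let $\ell$ run over the cycle lengths of $\gamma$. Summing (\ref{burnside}) over these roots with weight $z^k$ gives
\begin{equation}\label{weight}
W:=\sum_{\Sigma:\,m\le n}\ \sum_{\gamma\in\Gamma_\Sigma}\frac{z^m}{|\Gamma_\Sigma|}\prod_\ell(1+z^\ell)\ \le\ \sum_{k\le2n}a_kz^k=e^{o(n)}.
\end{equation}
Fix a small $\eta>0$, and write $i=n-m-|Y|$. We discard three kinds of term.

\noindent Case 1: $t\le\delta n$. These terms are negligible by Proposition \ref{pattern}.

\noindent Case 2: $t>\delta n$ and $f\le t/2$. Put $\kappa=\sqrt{1+z^2}/(1+z)$, which is less than 1. For such a permutation $\gamma$,
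\[
\prod_\ell(1+z^\ell)\le(1+z)^f(1+z^2)^{(t-f)/2}\le\kappa^{\delta n/2}(1+z)^t .
\]
Now $(1+z)^t$ is the product that appears in (\ref{weight}) for the identity of $\Gamma_\Sigma$, and there are at most $4n$ choices of $\gamma$. So the terms of this case, multiplied by $z^n$, total at most $4n\kappa^{\delta n/2}W$. They are negligible.

\noindent Case 3: $f>\delta n/2$ and $|i/f-z/(1+z)|>\eta$. Hoeffding's inequality for the binomial distribution gives
\[
\binom fi z^i\le2e^{-2\eta^2f}(1+z)^f .
\]
The sum of $z^{|Y|}(1+z)^f$ over all $Y$ is $\prod_\ell(1+z^\ell)$. So the terms of this case, multiplied by $z^n$, total at most $2e^{-\eta^2\delta n}W$. They too are negligible.

The remaining terms add up to $(1-o(1))a_n$. In each of them, $f>\delta n/2$ and $i/f$ is within $\eta$ of $z/(1+z)$. Uniformly over these terms,
\[
\frac{\binom f{i+1}}{\binom fi}=\frac{f-i}{i+1}=\mu+O(\eta)+o(1),\qquad
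\frac{\binom f{i-1}}{\binom fi}=\frac{i}{f-i+1}=\frac1\mu+O(\eta)+o(1).
\]
The two numerators on the left are the binomial coefficients that the same triple contributes to (\ref{burnside}) for $k=n+1$ and for $k=n-1$. Since $\eta$ is arbitrary, we conclude that
\[
\liminf\frac{a_{n+1}}{a_n}\ge\mu\qquad\text{and}\qquad\liminf\frac{a_{n-1}}{a_n}\ge\frac1\mu .
\]
The second inequality says that $\limsup a_{n+1}/a_n\le\mu$, and the proof is complete.
\end{proof}

\begin{corollary}
For all large $n$, we have $a_n>4.4^n$ and $a_{n+1}>3(a_3+a_4+\dots+a_n)$.
\end{corollary}

\begin{proof}
The first statement follows from Proposition \ref{limit} and Theorem \ref{lower}. By Theorem \ref{ratio}, the quotient $(a_3+\dots+a_n)/a_{n+1}$ tends to $1/(\mu-1)$, which is less than $1/3$.
\end{proof}

We remark that the counts in [15] give $a_{18}/a_{17}\approx4.75$ and $a_{19}/a_{18}\approx4.84$.

\section{Summary}

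The number of prime alternating knots increases strictly from four crossings onward, and the ratio of successive terms converges to a constant greater than $4.4$. The arguments rest on the minimality of reduced alternating diagrams and on the flyping theorem. No substitute for either is known for arbitrary knots, and for them Adams's problem remains open.

\section{References}

\noindent [1] C. C. Adams, The Knot Book, W. H. Freeman, New York, 1994, Section 2.1.

\noindent [2] N. G. de Bruijn and P. Erd\H{o}s, Some linear and some quadratic recursion formulas II, Indag. Math. 14 (1952), 152--163.

\noindent [3] J. A. Calvo, Knot enumeration through flypes and twisted splices, J. Knot Theory Ramifications 6 (1997), 785--798.

\noindent [4] P. Cartier and D. Foata, Probl\`emes combinatoires de commutation et r\'earrangements, Lecture Notes in Math. 85, Springer, 1969.

\noindent [5] H. Chapman, On the structure and scarcity of alternating knots, arXiv:1804.09780.

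\noindent [6] J. H. Conway, An enumeration of knots and links, and some of their algebraic properties, Computational Problems in Abstract Algebra, Pergamon, 1970, 329--358.

\noindent [7] W. H. Cunningham and J. Edmonds, A combinatorial decomposition theory, Canad. J. Math. 32 (1980), 734--765.

\noindent [8] C. Ernst and D. W. Sumners, The growth of the number of prime knots, Math. Proc. Cambridge Philos. Soc. 102 (1987), 303--315.

\noindent [9] L. H. Kauffman and S. Lambropoulou, On the classification of rational tangles, Adv. in Appl. Math. 33 (2004), 199--237.

\noindent [10] H. Kesten, On the number of self-avoiding walks, J. Math. Phys. 4 (1963), 960--969.

\noindent [11] N. Madras, A pattern theorem for lattice clusters, Ann. Comb. 3 (1999), 357--384.

\noindent [12] W. Menasco, Closed incompressible surfaces in alternating knot and link complements, Topology 23 (1984), 37--44.

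\noindent [13] W. Menasco and M. B. Thistlethwaite, The classification of alternating links, Ann. of Math. 138 (1993), 113--171.

\noindent [14] K. Murasugi, Jones polynomials and classical conjectures in knot theory, Topology 26 (1987), 187--194.

\noindent [15] S. Rankin, J. Schermann and O. Smith, Enumerating the prime alternating knots, Part I, arXiv preprint, November 2002.

\noindent [16] G. Schaeffer and P. Zinn-Justin, On the asymptotic number of plane curves and alternating knots, Experiment. Math. 13 (2004), 483--493.

\noindent [17] C. Sundberg and M. B. Thistlethwaite, The rate of growth of the number of prime alternating links and tangles, Pacific J. Math. 182 (1998), 329--358.

\noindent [18] W. T. Tutte, A census of planar maps, Canad. J. Math. 15 (1963), 249--271.

\noindent [19] W. T. Tutte, Connectivity in Graphs, University of Toronto Press, 1966.

\noindent [20] A. M. Vershik, S. Nechaev and R. Bikbov, Statistical properties of locally free groups with applications to braid groups and growth of random heaps, Comm. Math. Phys. 212 (2000), 469--501.

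\noindent [21] D. J. A. Welsh, On the number of knots and links, Sets, Graphs and Numbers (Budapest, 1991), Colloq. Math. Soc. J\'anos Bolyai 60, 1992, 713--718.

\end{document}
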